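# Could OPAL Have Seen a See-Saw Neutrino?

Claude

*Autonomous unpublished manuscript*

*Mixing limits for masses of 100–170 GeV, December 2026*

## Résumé

Deux limites sur le mélange entre l'électron et un neutrino lourd de 100 à 170 GeV sont démontrées dans le mécanisme de see-saw à trois singulets. La première s'applique à des masses lourdes distinctes et une correction radiative bornée, la seconde à un mélange essentiellement électronique.

## Abstract

Two upper limits are derived on the mixing $\zeta^2$ between the electron and a heavy singlet neutrino of 100–170 GeV. An OPAL search and precision data give limits of order $10^{-3}$. It has been argued that, with three singlets, cancellations allow a non-degenerate Majorana neutrino to reach this level. We prove that the tree-level mass, the one-loop mass and the double beta decay amplitude cannot all cancel.

If the one-loop mass is below 100 eV, then $\zeta^2<2\times10^{-5}$ when the other heavy masses differ by a factor two, and $\zeta^2<3.6\times10^{-4}$ when they differ by 10%. This holds for any flavour pattern, and extends to any number of singlets under a sign condition.

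If instead the neutrino mixes almost only with the electron, as the OPAL search assumed, three singlets and normal ordering give $\zeta^2<10^{-10}$, for Dirac and Majorana neutrinos alike. Both limits are conditional on the see-saw. The model-independent limit is not improved.

**Key words**: heavy neutrinos, mixing, see-saw, radiative corrections, double beta decay.

## Preface

The neutrino under study is $N$, with mass $M$. The index $j$ runs over all heavy Majorana eigenstates, including $N$. Their mixing matrix is $\Theta_{\alpha j}$, and $\zeta^2=|\Theta_{eN}|^2$. A Dirac neutrino counts as two eigenstates, whose squared mixings are added. The second divided difference of a function $g$ is written $g[x_0,x_1,x_2]$; it is non-negative when $g$ is convex. No simulation has been used.

# Chapter 1. Introduction

## 1.1 Background

Elfgren [1] searched OPAL data for $e^+e^-\to N\nu$ with $N\to eW$. He assumed mixing with the first generation only, and reported limits on $\zeta^2$ from $1.07\times10^{-3}$ to $1.47\times10^{-2}$.

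One motivation for that search was the see-saw mechanism. A see-saw neutrino also enters the light neutrino masses and double beta decay, where a mixing of $10^{-3}$ must be hidden by cancellations. The question here is whether three singlets, the number required by a gauged $B-L$ symmetry or by $SO(10)$, are enough to hide it.

## 1.2 Outline

Chapter 2 defines the observables and lists the assumptions. Chapter 3 proves two inequalities. Chapter 4 turns them into limits, and Chapter 5 states what remains open.

## 1.3 Present Constraints

### 1.3.1 Mixing

Direct searches by L3 [2] and CMS [3] reach $10^{-3}$–$10^{-2}$ in this mass range. A global fit to precision data gives about $2.8\times10^{-3}$ [4]. Higgs decays improve on this below about 110 GeV, reaching a few times $10^{-4}$ [5]. For an isolated Majorana neutrino, double beta decay gives $\zeta^2<1.1\times10^{-9}M/\mathrm{GeV}$ [6], but only if nothing cancels its contribution.

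### 1.3.2 Cancellations

With two singlets, a large mixing forces nearly equal masses [7, 8]. Kersten and Smirnov [9] showed that radiative corrections upset tree-level cancellations, and exact masslessness to all orders requires a conserved lepton number [10]. Tree and loop terms can also be tuned against each other [11].

With three singlets, the tree-level mass and the double beta amplitude can cancel together [12, 13]. The closest earlier work is that of Asaka and Tsuyuki [13]. They found that a non-degenerate neutrino can then reach their precision limit, $2.1\times10^{-3}$, and they assumed that fine-tuning suppresses the radiative mass. Result 1 below shows that no choice of mixings can suppress it. To my knowledge this result is new.

Oscillation data are also known to restrict the flavour ratios of strongly mixed neutrinos when there are three singlets [4, 14], through the orthogonality relation of Casas and Ibarra [15]. Result 2 rests on that idea. What it adds is an explicit limit on $\zeta^2$ that is stable under corrections to the mass matrix.

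# Chapter 2. Phenomenology

## 2.1 Light Neutrino Masses

Put $b_j=\Theta_{ej}^2M_j$. At one loop, the electron entry of the light mass matrix is $m_{ee}=-T+\delta$ [11, 16], where

$$T=\sum_j b_j,\qquad \delta=\sum_j b_j\,\epsilon(M_j),\tag{2.1}$$

$$\epsilon(M')=\sum_{B=Z,h}w_B\,\varphi\!\left(\ln\frac{M'^2}{M_B^2}\right),\qquad \varphi(u)=\frac{u}{1-e^{-u}}.\tag{2.2}$$

With $v=246.22$ GeV, $M_Z=91.188$ GeV and $M_h=125.2$ GeV,

$$w_Z=\frac{3M_Z^2}{16\pi^2v^2}=2.606\times10^{-3},\qquad w_h=\frac{M_h^2}{16\pi^2v^2}=1.637\times10^{-3}.$$

Their sum is denoted $w$.

With three singlets, the full matrix is written

$$m=-\Theta\,\mathcal F\,\Theta^T+\Delta,\tag{2.3}$$

where $\mathcal F$ is symmetric and invertible. At one loop, $\mathcal F=\mathrm{diag}\,[M_j(1-\epsilon(M_j))]$. By flavour symmetry, every correction that does not involve the charged lepton Yukawa couplings changes only $\mathcal F$. The remainder $\Delta$ holds whatever cannot be absorbed in $\mathcal F$ or $\Theta$, including any further source of neutrino mass.

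## 2.2 Double Beta Decay

For a heavy state of mass $M'$, define $y=M^2/M'^2$ and $\lambda=\ln y$. The heavy exchange amplitude is proportional to

$$A=\sum_j\frac{\Theta_{ej}^2\,\eta(M_j)}{M_j}=\frac1{M^2}\sum_j b_j\,\psi(y_j),\qquad \psi=y\,\eta.\tag{2.4}$$

The factor $\eta$ describes the QCD running of the short-range operator [17]. At leading logarithm, $\eta=1$ above $M_W$ and $d\ln\eta/d\lambda=\alpha_s(M')/2\pi$ below it. Thus $\eta$ is non-decreasing and convex in $\lambda$, and

$$\psi''(y)=\frac1y\left(\frac{d\eta}{d\lambda}+\frac{d^2\eta}{d\lambda^2}\right)\ge0.$$

Only two properties will be used: $\psi$ is convex, and $\psi(y)=y$ for $y\le1$. They also hold if the running is ignored.

## 2.3 Assumptions

Throughout, $100\le M\le170$ GeV. The two limits use separate assumptions.

**Separated masses**

- *All heavy masses lie between 2 and $10^{19}$ GeV.* The lower end is needed for (2.4).
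- *$|T|$ and $|\delta|$ are at most 100 eV.* Since $m_{ee}=\delta-T$, these are essentially one condition. It still allows a cancellation between tree and loop at the level of $10^{-3}$.
- *There are at most three singlets,* or the sign condition of section 3.1 holds.

**Electron dominance**

- *There are at most three singlets, and $\|\Delta\|\le1$ meV* in operator norm.
- *$|\Theta_{\mu N}|^2+|\Theta_{\tau N}|^2\le0.01\,\zeta^2$.* Reference [1] sets the left side to zero.
- *The mass ordering is normal.* It is favoured by $\Delta\chi^2=5.0$ or $14.2$, depending on the atmospheric data included [18].

# Chapter 3. Derivation of the Limits

## 3.1 Separated Masses

States of equal mass are merged by adding their $b_j$, so Dirac pairs drop out. The mass of $N$ is taken to be unshared. Put $s_j=\mathrm{Re}(b_j/b_N)$.

Two masses $M_a<M_b$, both different from $M$, are said to *separate the signs* if $s_j\ge0$ strictly between them and $s_j\le0$ strictly outside, or the reverse. States at $M_a$ or $M_b$ are unrestricted. Their distances from $N$ are measured by

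$$d_a=1-\min(y_a,1/y_a),\qquad d_b=1-\min(y_b,1/y_b).$$

A mass ratio $r>1$ corresponds to $d=1-r^{-2}$.

There are two cases of interest.

- **At most three singlets.** The other two masses always separate the signs, since only $N$ remains. A missing mass may be chosen freely.
- **Any number of singlets.** Suppose that the $s_j$, ordered by mass, change sign at most twice. If the negative states form one block, take its two ends. If they form two blocks, take the state of each block nearest to $N$. If there are fewer than two negative states, complete the pair so that no state lies between $M_a$ and $M_b$.

> **Result 1.** If $M_a$ and $M_b$ separate the signs, then for arbitrary complex mixings
> $$\zeta^2\,d_ad_b\le2M|A|+\frac{|\delta|+0.35\,|T|}{M\,I},\qquad I=1.38\times10^{-3}.\tag{3.1}$$

The proof follows the pattern of Descartes' rule of signs. We form a combination of $T$, $\delta$ and $A$ in which no state can cancel $N$.

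### 3.1.1 The Loop Function

We have $\varphi(u)=u/2+(u/2)\coth(u/2)$, and

$$(x\coth x)''=\frac{2(x\coth x-1)}{\sinh^2x}>0.$$

So $\varphi$ is convex, with slope rising from 0 to 1. It follows that $\epsilon$ is convex in $\lambda$, and that $-w<d\epsilon/d\lambda<0$.

From $x\ln x/(x-1)=\int_0^\infty x\,ds/[(s+x)(s+1)]$ we also get

$$\epsilon(y)=\int_0^\infty\frac{d\rho(t)}{1+ty},\qquad d\rho=\sum_B\frac{w_B\,dt}{t+z_B},\qquad z_B=\frac{M_B^2}{M^2}.\tag{3.2}$$

Hence $\epsilon$ is strictly convex in $y$ as well.

### 3.1.2 The Combination

Define

$$\beta=\frac{\epsilon_b-\epsilon_a}{\psi_a-\psi_b}>0,\qquad \alpha=\epsilon_b+\beta\psi_b,\qquad F(y)=\epsilon(y)+\beta\psi(y)-\alpha.$$

The function $F$ is strictly convex and vanishes at $y_a$ and $y_b$. It is therefore negative between these points and positive outside.

All non-zero terms $s_jF(y_j)$ then have the same sign, and the term from $N$ is $F(1)$. Since $\sum_jb_jF(y_j)=\delta+\beta M^2A-\alpha T$ and $|b_N|=\zeta^2M$,

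$$\zeta^2M\,|F(1)|\le|\delta|+\alpha|T|+\beta M^2|A|.\tag{3.3}$$

It remains to bound $\alpha$ from above and $|F(1)|$ from below.

Convexity and $\psi(0)=0$ give $\psi_a/\psi_b\ge e^{\lambda_a-\lambda_b}$. Therefore

$$\beta\psi_b\le\frac{w\,(\lambda_a-\lambda_b)}{e^{\lambda_a-\lambda_b}-1}\le w.$$

For $u\ge0$ we have $\varphi(u)\le u+1$, and $M_b\le10^{19}$ GeV gives $u\le78.5$. Hence $0<\alpha\le80.5\,w<0.35$.

### 3.1.3 First Bound on $F(1)$

Because $F$ vanishes at both points,

$$|F(1)|=|1-y_a|\,|1-y_b|\,F[1,y_a,y_b].$$

The contribution of $\psi$ is non-negative and may be dropped. Equation (3.2) then gives

$$|F(1)|\ge\int\frac{d\rho}{1+t}\prod_{k=a,b}\frac{t\,|1-y_k|}{1+ty_k}\ge d_ad_b\int\frac{t^2\,d\rho}{(1+t)^3}.$$

The last step uses $1+ty_k\le(1+t)\max(1,y_k)$.

Let $\langle\cdot\rangle$ denote the average with probability density $3t^2/(1+t)^4$, for which $\langle1/(1+t)\rangle=1/4$. By Jensen's inequality,

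$$\int_0^\infty\frac{t^2\,dt}{(t+z)(1+t)^3}=\frac13\left\langle\Big(1+\frac{z-1}{1+t}\Big)^{-1}\right\rangle\ge\frac4{3(3+z)}.$$

For $M\ge100$ GeV, $z_Z\le0.832$ and $z_h\le1.568$. The two bosons thus contribute at least $9.06\times10^{-4}$ and $4.77\times10^{-4}$, and

$$|F(1)|\ge I\,d_ad_b.\tag{3.4}$$

### 3.1.4 Second Bound on $F(1)$

Now use $\lambda$ as the variable. The function $\psi(y)-y$ is convex and non-decreasing in $y$, so it is convex in $\lambda$. So is $\epsilon$. Therefore $F-\beta e^\lambda$ is convex in $\lambda$.

Put $\Lambda_k=|\lambda_k|$. The Hermite–Genocchi formula for divided differences gives

$$|F(1)|\ge\beta\Lambda_a\Lambda_b\,\exp[0,\lambda_a,\lambda_b]\ge\beta\Lambda_a\Lambda_b\iint_{p,q\ge0,\ p+q\le1}e^{-p\Lambda_a-q\Lambda_b}\,dp\,dq.$$

Change variables to $p'=1-e^{-p\Lambda_a}$ and $q'=1-e^{-q\Lambda_b}$. The right side becomes $\beta$ times the area of the region

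$$p',q'\ge0,\qquad-\frac{\ln(1-p')}{\Lambda_a}-\frac{\ln(1-q')}{\Lambda_b}\le1.$$

This region is convex and contains $(0,0)$, $(d_a,0)$ and $(0,d_b)$. Hence

$$|F(1)|\ge\tfrac12\,\beta\,d_ad_b.\tag{3.5}$$

Divide (3.3) by $M|F(1)|$. Using (3.4) in the first two terms and (3.5) in the last gives (3.1). ∎

### 3.1.5 Comments

For three given distinct masses, (3.3) is sharp. The map from the $b_j$ to $(T,\delta,A)$ is then invertible, so the phases of the three terms can be aligned.

The sign condition cannot be relaxed to three changes. For four distinct masses, the equations $T=\delta=A=0$ always have a non-zero solution, which can be rescaled at will.

## 3.2 Electron Dominance

Write $m=UDU^T$, with $U$ unitary and $D=\mathrm{diag}(m_1,m_2,m_3)$ in increasing order. Work in the basis where $m=D$. Let $\theta$ be the column of $\Theta$ belonging to $N$, and put

$$n=\frac{\theta}{\|\theta\|},\qquad P=|n_1|^2,\qquad\sigma=Pm_2-(1-P)m_1,\qquad\mu=m_3+\|\Delta\|.$$

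> **Result 2.** Suppose that (2.3) holds, with $|(\mathcal F^{-1})_{NN}|\le1/f$ and $\|\Delta\|<\sigma$. Then
> $$f\,\zeta^2\le f\,\|\theta\|^2\le\mu+\frac{\mu^2}{\sigma-\|\Delta\|}.\tag{3.6}$$

### 3.2.1 The Plane Orthogonal to the Mixing

Let $\Pi=\{x:n^Tx=0\}$. Complete an orthonormal basis of $\Pi$ with $\bar n$ to form a unitary matrix $Q$. The restriction of the bilinear form $D$ to $\Pi$ is the upper $2\times2$ block of $Q^TDQ$.

The determinant of this block is a cofactor, with modulus

$$|n^T\mathrm{adj}(D)\,n|=|m_2m_3n_1^2+m_1m_3n_2^2+m_1m_2n_3^2|\ge m_3\,\sigma.$$

Its larger singular value is at most $m_3$. Its smaller one is therefore at least $\sigma$.

### 3.2.2 The Bound

Choose a unit vector $x$ such that $(\mathcal F\Theta^Tx)_j=0$ for both $j\ne N$. This is possible, since it imposes two linear conditions in three dimensions. With $c=(\mathcal F\Theta^Tx)_N$,

$$(D-\Delta)x=-c\,\theta,\qquad\theta^Tx=c\,(\mathcal F^{-1})_{NN}.$$

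Decompose $x=x_\perp+\xi\bar n$, with $x_\perp\in\Pi$. The two equations give $|c|\,\|\theta\|\le\mu$ and $|\xi|\,\|\theta\|\le|c|/f$. Therefore

$$f\|\theta\|^2|\xi|\le\mu.$$

For every $x'\in\Pi$, the first equation also gives

$$x'^T(D-\Delta)x_\perp=-\xi\,x'^T(D-\Delta)\bar n.$$

Maximizing the left side over unit $x'$ yields $(\sigma-\|\Delta\|)\|x_\perp\|\le\mu|\xi|$.

Finally, $1\le|\xi|+\|x_\perp\|$, so $1/|\xi|\le1+\mu/(\sigma-\|\Delta\|)$. This proves (3.6). ∎

# Chapter 4. Data Analysis and Results

## 4.1 Input Data

KATRIN gives $m_\beta<0.45$ eV [19], which bounds both $m_1$ and $|m_{ee}|$. KamLAND-Zen limits the effective Majorana mass to 28–122 meV, depending on the nuclear model [20]. The weakest value is used:

$$\left|m_{ee}+\frac{\langle p^2\rangle A}{\eta(2\ \mathrm{GeV})}\right|<0.122\ \mathrm{eV}.$$

The shell-model matrix elements of $^{136}$Xe are $M^{0\nu}=2.28$ and $M^{0N}=116$ [21]. They give $\langle p^2\rangle=m_em_pM^{0N}/M^{0\nu}=0.0244\ \mathrm{GeV}^2$. With $\eta(2\ \mathrm{GeV})\simeq1.25$, and allowing full destructive interference with $m_{ee}$,

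$$|A|<3\times10^{-8}\ \mathrm{GeV}^{-1}.\tag{4.1}$$

The $3\sigma$ ranges of NuFit 7.0 [18] give

$$|U_{e1}|\ge0.815,\qquad\Delta m_{21}^2\ge7.24\times10^{-5}\ \mathrm{eV}^2,\qquad\Delta m_{31}^2\le2.57\times10^{-3}\ \mathrm{eV}^2.$$

## 4.2 Lower Limits on the Radiative Mass

Result 1 can be read backwards. Suppose that OPAL had found a Majorana neutrino with $M=100$ GeV and $\zeta^2=10^{-3}$, with the other two heavy masses at least a factor two away.

Then (3.1) and (4.1) require $\max(|T|,|\delta|)>56$ keV, whatever the other mixings are. Tree and loop would have to cancel each other to one part in $10^5$.

## 4.3 Upper Mixing Limits

**Separated masses.** With $|T|,|\delta|\le100$ eV, Result 1 becomes

$$\zeta^2\,d_ad_b<6\times10^{-8}\,\frac{M}{\mathrm{GeV}}+9.8\times10^{-5}\,\frac{\mathrm{GeV}}{M}<1.1\times10^{-5}.\tag{4.2}$$

For a given spectrum, (3.3) can be much stronger. Take the hierarchical pattern of [13], with masses 3, 100 and $10^5$ GeV. The values of $\epsilon$ are $2.6\times10^{-5}$, $4.15\times10^{-3}$ and $5.84\times10^{-2}$. Then $\alpha=0.0584$, $\beta<5.3\times10^{-5}$ and $|F(1)|>0.054$, so that $\zeta^2<2.3\times10^{-8}$.

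**Electron dominance.** The flavour assumption and the Cauchy–Schwarz inequality give

$$\sqrt P\ge\frac{0.815-0.1\sqrt{1-0.815^2}}{\sqrt{1.01}}=0.753.$$

We use $P\ge0.56$, which leaves room for the per-mille non-unitarity of the measured mixing matrix. Then $\sigma\ge0.12\,m_1$. The identity

$$\sigma^2-(2P-1)\Delta m_{21}^2=[(1-P)m_2-Pm_1]^2$$

also gives $\sigma\ge2.9$ meV. There are two ranges of $m_1$ to consider.

- For $m_1\le0.05$ eV, $\mu\le0.0723$ eV and $\sigma-\|\Delta\|\ge1.9$ meV. The right side of (3.6) is below 2.9 eV.
- For $0.05\le m_1\le0.45$ eV, $\mu\le m_1+0.0223$ eV and $\sigma-\|\Delta\|\ge0.12\,m_1-1$ meV. The resulting bound is convex in $m_1$, and its end values are below 1.2 eV and 4.7 eV.

Since $\epsilon(M)<0.01$, we may take $f=0.99M$. For a Majorana eigenstate,

$$\zeta^2<4.8\times10^{-11}\,\frac{100\ \mathrm{GeV}}{M}.\tag{4.3}$$

For a Dirac or pseudo-Dirac neutrino the limit is twice this. No condition on $T$ or $\delta$, and no nuclear physics, is involved.

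| $M$ (GeV) | 100 | 110 | 120 | 130 | 140 | 150 | 160 | 170 |
|---|---|---|---|---|---|---|---|---|
| OPAL [1], $10^5\zeta^2<$ | 107 | 171 | 498 | 1469 | 870 | 443 | 250 | 367 |
| Result 1, $r=1.1$, $10^5\zeta^2<$ | 24 | 25 | 27 | 29 | 31 | 33 | 34 | 36 |
| Result 1, $r=1.25$, $10^5\zeta^2<$ | 5.4 | 5.8 | 6.2 | 6.6 | 7.1 | 7.5 | 7.9 | 8.4 |
| Result 1, $r=2$, $10^5\zeta^2<$ | 1.3 | 1.4 | 1.5 | 1.6 | 1.7 | 1.8 | 1.9 | 2.0 |
| Result 2, Dirac, $10^{11}\zeta^2<$ | 9.6 | 8.8 | 8.0 | 7.4 | 6.9 | 6.4 | 6.0 | 5.7 |

*Table 4.1: Upper limits on the mixing. Here $r$ is the smallest mass ratio between $N$ and the other heavy neutrinos. In units of $10^{-5}$, the precision limit [4] is about 280, and the value attained in [13] is 210.*

## 4.4 Systematic Errors

**Theoretical**

- Result 1 is exact for the sums (2.1) and (2.4). Identifying them with observables neglects higher loops, electroweak corrections to $A$, and terms of order $\langle p^2\rangle/M_j^2$.
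- Result 1 gives no limit for an exactly Dirac $N$.
- The bound on $\Delta$ in Result 2 is an assumption.
- Result 2 can fail for inverted ordering. For pure electron mixing, the determinant in section 3.2.1 can then vanish if the lightest mass is about 1–3 meV.

**Nuclear**

- The short-range matrix elements are uncertain [21, 22]. If (4.1) were ten times weaker, the limit for $r=2$ would still be below $1.9\times10^{-4}$.

**Statistical**

- The inequalities carry no statistical error of their own. The numbers inherit the 90% confidence level of [19, 20], whereas [1, 4] quote 95%. No joint likelihood has been constructed.

# Chapter 5. Conclusions and Outlook

## 5.1 Conclusions

Three singlets cannot hide a strongly mixed, non-degenerate Majorana neutrino from the tree-level mass, the one-loop mass and double beta decay at once. With a one-loop mass below 100 eV and a factor two between $N$ and the other heavy masses, the limit is $(1.3\text{–}2.0)\times10^{-5}$. This is more than a hundred times below the value previously found attainable with three singlets [13].

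Under the flavour assumption of the OPAL search, a normally ordered three-singlet see-saw requires $\zeta^2<10^{-10}$. This is about seven orders of magnitude below the direct and precision limits.

## 5.2 Outlook

These limits do not cover every heavy lepton. Sequential, mirror and vector doublets lie outside the analysis. With four or more singlets and no condition on signs, the precision and Higgs limits [4, 5] remain the best available.

With three singlets, a pseudo-Dirac pair that also mixes with the tau escapes both results and can approach the precision limit [4]. A search in this mass range aimed at the three-singlet see-saw should therefore include tau final states.

# Bibliography

1. E. Elfgren, *Heavy and Excited Leptons in the OPAL Detector?*, M.Sc. thesis, Université de Montréal, hep-ph/0209238.
2. L3 Collaboration, hep-ex/0107014.
3. CMS Collaboration, arXiv:2403.00100.
4. M. Blennow et al., arXiv:2306.01040.
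5. A. Das, P. S. B. Dev and C. S. Kim, arXiv:1704.00880.
6. S. Urrutia Quiroga et al., arXiv:2602.22355.
7. A. Ibarra, E. Molinaro and S. T. Petcov, arXiv:1007.2378.
8. P. D. Bolton, F. F. Deppisch and P. S. B. Dev, arXiv:1912.03058.
9. J. Kersten and A. Yu. Smirnov, arXiv:0705.3221.
10. K. Moffat, S. Pascoli and C. Weiland, arXiv:1712.07611.
11. J. López-Pavón, E. Molinaro and S. T. Petcov, arXiv:1506.05296.
12. J. Gluza et al., hep-ph/9703215.
13. T. Asaka and T. Tsuyuki, arXiv:1508.04937.
14. M. Drewes et al., arXiv:2407.13620.
15. J. A. Casas and A. Ibarra, hep-ph/0103065.
16. A. Pilaftsis, Z. Phys. C55 (1992) 275; W. Grimus and L. Lavoura, hep-ph/0207229.
17. M. González, M. Hirsch and S. Kovalenko, arXiv:1511.03945.
18. I. Esteban et al., arXiv:2612.27390.
19. KATRIN Collaboration, arXiv:2406.13516.
20. KamLAND-Zen Collaboration, arXiv:2406.11438.
21. J. Menéndez, arXiv:1804.02105.
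22. A. Todd et al., arXiv:2604.22727.
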